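# Stable solitary waves and stability of the gray soliton in the extended nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Miura transformation and an additional conserved quantity are found for the non-integrable extended nonlinear Schrödinger equation on a plane-wave background. Away from resonance with linear waves they give solitary waves for almost every velocity in an explicit interval, a continuum of orbitally stable waves, and a third free parameter for the known gray soliton. The nonlinear stability of that soliton is decided for almost all values of the parameters. At large amplitude the threshold is $(\alpha_1-\alpha_2)/(\alpha_1+2\alpha_2)=1/16$.

---

Wave packets in a weakly nonlinear medium with third-order dispersion obey the extended nonlinear Schrödinger equation (ENSE)

$$
i\varphi_t+\alpha\varphi_{yy}+N|\varphi|^2\varphi+i\alpha_3\varphi_{yyy}+i\alpha_1|\varphi|^2\varphi_y+i\alpha_2\varphi(|\varphi|^2)_y=0. \tag{1}
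$$

The coefficients are real. Here $\alpha,\alpha_3$ measure the linear dispersion, $N$ the cubic response, and $\alpha_1,\alpha_2$ the nonlinear dispersion. In the magnetic application mentioned in [1], $\alpha_1=\alpha_2$.

Inverse scattering applies in the Hirota [2] and Sasa–Satsuma [3] cases. For other coefficients, exact waves have been found by reductions and substitutions [4–6]. Borich, Smagin and Tankeyev [1] obtained in this way a gray soliton with two parameters. Both are fixed by the background plane wave, so their formula gives one soliton, with one velocity, on each background. Small waves with a free velocity are known as KdV approximations [7]. Radiation from dark pulses was studied in [8,9], and the linear stability of bright embedded solitons in [10]. The rigorous stability theory of dark solitons [11,12] uses conservation of momentum, which (1) lacks when $\alpha_2\ne0$. I know of no published proof of nonlinear stability or instability for these non-integrable gray solitons.

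In this paper we find a conserved quantity that replaces the momentum. We use it to construct new solitary waves without an ansatz and to prove stability. We also prove that the remaining gray solitons are unstable, apart from a null set of parameters. The results are collected in the Theorem at the end.

The operator behind the construction is the second Hamiltonian operator of the cubic Schrödinger equation [13], and our substitution is a Miura map of the kind studied in [14]. For integrable equations, Miura maps and spectral quantities have been used to control solutions in [15,16]. The point here is that this structure survives, at one value of the spectral parameter, when integrability is lost.

We assume $\alpha_2\neq0$ and $\alpha_3(\alpha_1+2\alpha_2)<0$, as the soliton of [1] requires. For $b>0$ and real $k$, put

$$
\begin{gathered}
\sigma=\frac{\alpha_1-\alpha_2}{\alpha_1+2\alpha_2},\qquad \rho=1+k^2,\qquad F_0^2=-\frac{6\alpha_3b^2\rho}{\alpha_1+2\alpha_2},\\
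p_0=\frac{\alpha(\alpha_1+2\alpha_2)-3N\alpha_3}{6\alpha_2\alpha_3},\qquad p=p_0+bk,\qquad \zeta=\frac{\alpha/\alpha_3-2p_0-p}{2b},\\
q=\alpha p^2-\alpha_3p^3-F_0^2(N-\alpha_1p),\qquad v=2\alpha p-3\alpha_3p^2-\alpha_3b^2(2\rho+4k\zeta).
\end{gathered}\tag{2}
$$

Substitute $\varphi=F_0\rho^{-1/2}e^{i(py-qt)}u$ and $x=b(y-vt)$, and rename $\alpha_3b^3t$ as $t$. With primes for $x$-derivatives, (1) becomes

$$
\begin{aligned}
u_t={}&-u'''+2i(\zeta-k)u''+[(2+4\sigma)|u|^2-2\rho-4k\zeta]u'\\
&+(2-2\sigma)(|u|^2)'u+4i(\sigma k-\zeta)(|u|^2-\rho)u .
\end{aligned}\tag{3}
$$

Since $2i\operatorname{Im}(\bar uu')u=2|u|^2u'-(|u|^2)'u$, this is the same as

$$
\begin{gathered}
u_t=G'-2i\zeta G-4i\sigma su,\qquad s'=\operatorname{Im}(\bar uG),\\
G=-u''-2iku'+2(|u|^2-\rho)u,\qquad s=-\operatorname{Im}(\bar uu')-k(|u|^2-\rho).
\end{gathered}\tag{4}
$$

Write $T=\tanh x$ and $S=\operatorname{sech}x$. Both $G$ and $s$ vanish at

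$$U=T-ik .$$

Up to a constant phase, this is the gray soliton of [1] with $\mu=1/k$. The symmetry $u\mapsto-\bar u(-x,-t)$ fixes $U$, so the direction of time does not matter.

We write $w=w_1+iw_2$, $\langle w,\tilde w\rangle=\operatorname{Re}(\bar w\tilde w)$, and $\|\cdot\|$ for the $L^2$ norm. Let $\mathcal E$ be the set of $u$ with $u'\in H^\infty$ and $|u|^2-\rho\in L^2$, with the energy distance

$$
d(u,\tilde u)=\|u-\tilde u\|_{L^\infty(-1,1)}+\|u'-\tilde u'\|+\big\||u|^2-|\tilde u|^2\big\|.
$$

A *solitary wave of speed $c$* is a solution $V(x+ct)$ with nonconstant $V\in\mathcal E$. Its velocity in (1) is $v-\alpha_3b^2c$. A compact set $\Sigma\subset\mathcal E$ is *orbitally stable* if, for each $\varepsilon>0$, all data in $\mathcal E$ close enough to $\Sigma$ give global solutions with

$$\inf_{a,\gamma\in\mathbb R}d\big(e^{i\gamma}u(\cdot+a,t),\Sigma\big)<\varepsilon\quad\text{for all }t.$$

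The real matrix multiplying $u'$ in (3) is symmetric, and the terms with $u'',u'''$ are skew-adjoint. The energy method [17] therefore gives a unique local solution with $u-u(0)\in C^1_tH^\infty$. It continues while $\|u\|_{W^{1,\infty}}$ is bounded.

*A bound on $\|u\|_\infty+\|u'\|$ already implies global existence* (compare [18]). Put $I_1=\int\langle u,u'\rangle|u''|^2$ and $I_2=\int\langle u,u''\rangle\langle u',u''\rangle$. Integrate by parts and use $\|u'\|_\infty^2\le\|u'\|\|u''\|$. Up to terms $O(1+\|u''\|^2)$,

$$
\begin{gathered}
\frac d{dt}\|u''\|^2\equiv(20+16\sigma)I_1+(40-16\sigma)I_2,\\
\frac d{dt}\int|u|^2|u'|^2\equiv-6I_1,\qquad \frac d{dt}\int\langle u,u'\rangle^2\equiv-6I_2 .
\end{gathered}
$$

A linear combination and Gronwall's inequality bound $\|u''\|$ on finite time intervals.

The analysis depends on the sign of

$$\Delta=\sigma\rho-\zeta^2 .$$

Linear waves on the background with wave number $\xi\ne0$ are at rest relative to $U$ exactly when $\xi^2=-4\Delta$. There are thus two cases: (i) the non-resonant case $\Delta>0$, and (ii) the resonant case $\Delta\le0$.

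**(i).** Put $\nu=\sqrt\sigma$, $\beta=\sqrt\Delta$ and $z_*=(\beta-i\zeta)/\nu$, so that $|z_*|^2=\rho$. For $f\in H^1$ define

$$
u=ze^{i\theta},\qquad z=z_*+f,\qquad \theta'=2\nu f_2 . \tag{5}
$$

We write $u=\mathcal M(f)$ when $\theta(0)=0$. By dominated convergence, $\mathcal M$ is continuous from $H^1$ to the distance $d$. By bootstrapping, $u\in\mathcal E$ exactly when $f\in H^\infty$. Since $2\nu z_1\to2\beta>0$ at both ends, the operator

$$\mathcal D=\partial_x+2\nu z_1:\ H^1\to L^2$$

is invertible.

*The function $f$ is determined by $u$.* The phases of two representations differ, modulo $2\pi$, by a function $\chi$ tending to zero at $-\infty$. It satisfies $\chi'=2\nu\operatorname{Im}[z(e^{-i\chi}-1)]=-(2\beta+o(1))\chi$ there. Hence $\chi\equiv0$.

*If $d(u_n,\mathcal M(f))\to0$, then for large $n$ the functions $u_n$ have the form (5), with $f_n\to f$ in $H^1$.* For large $|x|$ use polar coordinates, and cut off the difference of the phases near the origin. This gives $u_n=(z+\eta_n)e^{i(\theta+\vartheta_n)}$ with $\eta_n\to0$ in $H^1$ and $\vartheta_n'\to0$ in $L^2$. The phase $\theta+\vartheta_n+\chi$ satisfies (5) if

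$$
\chi'+\vartheta_n'=2\nu\operatorname{Im}\big[(z+\eta_n)e^{-i\chi}-z\big].
$$

The linearization in $\chi$ is $\mathcal D$, so the implicit function theorem gives solutions $\chi_n\to0$ in $H^1$.

Now define two polynomial functionals on $H^1$:

$$
P=\tfrac12\|f\|^2,\qquad
\mathcal H=\int\tfrac12|f'+i\theta'z|^2+\tfrac12(|z|^2-\rho)^2+k\operatorname{Im}(\bar ff')+k(|z|^2-\rho)\theta' .
$$

The last two terms of the integrand equal $k\operatorname{Im}(\bar uu')-k\rho\theta'-k\operatorname{Im}(\bar z_*f)'$. Let $f\in H^\infty$. A compactly supported variation $\eta$ of $f$ changes $u$ by

$$
w=e^{i\theta}\eta+i\chi u,\qquad \chi'=2\nu\eta_2 . \tag{6}
$$

The variation of $\mathcal H$ is $\int\langle G,w\rangle$, because the boundary term $-s\chi$ vanishes at infinity. Since $\langle G,iu\rangle=s'$,

$$
\nabla\mathcal H=e^{-i\theta}G-2i\nu s . \tag{7}
$$

The key identity holds for $u=ze^{i\theta}$ with an arbitrary phase $\theta$. Suppose $r'=\operatorname{Im}(\bar uh)$, and put $\tilde h=e^{-i\theta}h$, $E=\tilde h-2i\nu r$ and $\Gamma=\theta'-2\nu f_2$. Then $r'+z_2\tilde h=\tilde h_2z$, and therefore

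$$
e^{-i\theta}(h'-2i\zeta h-4i\sigma ru)=E'+2i\nu E_2z+i\Gamma\tilde h . \tag{8}
$$

Take a solution of (4) whose initial value has the form (5), and apply (8) with $h=G$, $r=s$. At each $x$ define $\theta$ by the ordinary differential equation $\theta_t=2\nu E_2$. Since $G,s\in H^\infty$, the function $f=ue^{-i\theta}-z_*$ stays in $H^\infty$. By (8),

$$f_t=E'+i\Gamma\tilde h,\qquad \Gamma_t=-2\nu\tilde h_1\Gamma .$$

Thus $\Gamma$ stays zero, (5) persists, and

$$
f_t=\partial_x\nabla\mathcal H(f). \tag{9}
$$

*Both $\mathcal H$ and $P$ are therefore conserved*, the latter because $\mathcal H$ is translation invariant. The quantity $P$ is nonlocal in $u$, and it is our replacement for the momentum.

Put $\mathcal H_c=\mathcal H-cP$. A critical point $f\ne0$ of $\mathcal H_c$ lies in $H^\infty$ by elliptic regularity. By (7) and (8), the right side of (4) then equals $cu'$. So *$\mathcal M(f)$ is a solitary wave of speed $c$.*

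To find critical points, write $f=z_*(g_1+ig_2)$ and $\kappa=k-\zeta$. The quadratic part of $\mathcal H$ is

$$
\mathcal H^{(2)}=\frac\rho2\int g_1'^2+4g_1^2+(g_2'+2\beta g_2+2\kappa g_1)^2 .
$$

It is coercive on $H^1$ because $\beta>0$. The Fourier transform gives $\inf\mathcal H^{(2)}/P=c_*>0$, where

$$
c_*=\min_{\xi\in\mathbb R}\Big\{\xi^2+2(1+\kappa^2+\beta^2)-2\sqrt{(1+\kappa^2-\beta^2)^2+\kappa^2(4\beta^2+\xi^2)}\Big\}. \tag{10}
$$

The remaining terms of $\mathcal H$ have the types $f^3$, $f^4$ and $f^2f'$. They tend to zero along $H^1$-bounded sequences with $\|f_n\|_\infty\to0$. The Gagliardo–Nirenberg inequality also gives

$$
|\mathcal H-\mathcal H^{(2)}|\le\varepsilon\|f'\|^2+C_\varepsilon(\|f\|^{10/3}+\|f\|^6). \tag{11}
$$

Hence upper bounds on $P$ and $\mathcal H$ bound $\|f\|_{H^1}$. In particular, all solutions of the form (5) are global.

Let $0<c<c_*$. By (11), $\mathcal H_c\ge C^{-1}\|f\|_{H^1}^2$ when $\|f\|$ is small. On the other hand, the integrand of $\mathcal H$ vanishes at the constant $f=-2\beta/\nu$. Long plateaus of this height have bounded $\mathcal H$ and arbitrarily large $P$, so $\mathcal H_c$ takes negative values.

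*For almost every $c\in(0,c_*)$ there is a solitary wave of speed $c$.* We use the monotonicity argument of Struwe and Jeanjean [19]. Restrict $c$ to a compact subinterval. Let $\ell(c)>0$ be the mountain-pass level of $\mathcal H_c$ over paths from $0$ to a fixed long plateau. It is monotone, hence differentiable almost everywhere.

At a point of differentiability take $c_n\uparrow c$, and paths on which $\mathcal H_{c_n}\le\ell(c_n)+(c-c_n)$. Wherever $\mathcal H_c\ge\ell(c)-(c-c_n)$ on these paths,

$$P=\frac{\mathcal H_{c_n}-\mathcal H_c}{c-c_n}\le|\ell'(c)|+3$$

for large $n$. These parts of the paths are bounded in $H^1$ by (11). The deformation lemma then gives a bounded Palais–Smale sequence $f_n$ at the level $\ell(c)$.

If $\|f_n\|_\infty\to0$ along a subsequence, testing the derivative with $f_n$ gives $f_n\to0$ in $H^1$, contrary to $\ell(c)>0$. So suitable translates have a nonzero weak limit. It is a critical point, since $\nabla\mathcal H$ is weakly sequentially continuous.

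To obtain stable waves, fix $\tau\in(0,c_*)$ and set

$$
P_\tau=\inf\{P(f):f\ne0,\ \mathcal H_\tau(f)\le0\}.
$$

We have seen that $0<P_\tau<\infty$. By definition, $\mathcal H_\tau>0$ for $0<P<P_\tau$. By continuity, $\mathcal H_\tau\ge0$ for $P\le P_\tau$.

Consider any sequence with $P(f_n)\to P_\tau$ and $\limsup\mathcal H_\tau(f_n)\le0$. It is bounded in $H^1$. The norms $\|f_n\|_\infty$ stay away from zero, since otherwise $\mathcal H_\tau(f_n)\ge(c_*-\tau)P_\tau+o(1)$ along a subsequence. Translate a maximum of $|f_n|$ to the origin and pass to a weak limit $f\ne0$. Local uniform convergence removes the cross terms, so

$$
\mathcal H_\tau(f_n)=\mathcal H_\tau(f)+\mathcal H_\tau(f_n-f)+o(1),\qquad P(f_n-f)\to P_\tau-P(f)<P_\tau .
$$

Both terms on the right of the first relation are nonnegative for large $n$. Hence $\mathcal H_\tau(f)=0$, which forces $P(f)=P_\tau$. Then $\|f_n-f\|\to0$ and $\mathcal H_\tau(f_n-f)\to0$, so $f_n\to f$ in $H^1$.

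It follows that

$$\mathcal Y_\tau=\{f:\ P=P_\tau,\ \mathcal H=\tau P_\tau,\ |f(0)|=\|f\|_\infty\}$$

is nonempty and compact. Its elements minimize $\mathcal H$ at fixed $P$, so they are critical points of some $\mathcal H_c$. Thus $\Sigma_\tau=\mathcal M(\mathcal Y_\tau)$ consists of solitary waves. Different $\tau$ give different waves, even up to translation and phase, because $\tau=\mathcal H/P$.

*Each $\Sigma_\tau$ is orbitally stable*, by the argument of Cazenave and Lions [20]. Data converging to a point of $\Sigma_\tau$ have the form (5), with $f_n(0)$ converging to a point of $\mathcal Y_\tau$. For any times $t_n$, conservation gives $P(f_n(t_n))\to P_\tau$ and $\mathcal H_\tau(f_n(t_n))\to0$. Translates of $f_n(t_n)$ therefore approach $\mathcal Y_\tau$, and continuity of $\mathcal M$ finishes the proof.

We now turn to the explicit soliton $U$. The following description of its linearization holds for either sign of $\Delta$. The linearized equation is

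$$
\begin{gathered}
w_t=\mathcal Aw=h'-2i\zeta h-4i\sigma rU,\\
h=\mathcal Lw,\qquad r=-\operatorname{Im}(\bar Uw'+\bar wU')-2k\langle U,w\rangle ,
\end{gathered}
$$

where $r'=\operatorname{Im}(\bar Uh)$. With $g=w_1'+2\langle U,w\rangle=w_1'+2Tw_1-2kw_2$, the operator $\mathcal L$ and its quadratic form are

$$
\mathcal Lw=(-g'+2Tg)+i(-w_2''-2S^2w_2-2kg),\qquad Q(w)=\int g^2+w_2'^2-2S^2w_2^2 . \tag{12}
$$

Let $X$ be the real Hilbert space with $\|w\|_X^2=\|w'\|^2+\|\langle U,w\rangle\|^2+\|Sw\|^2$. Its elements are the sums $\tilde w+i\chi U$ with $\tilde w\in H^1$ and $\chi'\in L^2$. Cutting off $\chi$ and using Hardy's inequality shows that $C_c^\infty$ is dense in $X$. The operator $\mathcal A$ maps $X$ continuously into $H^{-2}$.

The function $\varrho=\langle U,w\rangle$ satisfies $\varrho'+2T\varrho=Tg-kw_2'+S^2w_1$. Multiplying by $T\varrho$ and integrating gives $\|\varrho\|\le C(\|g\|+\|w_2'\|+\|Sw\|)$. Hence

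$$
\|w\|_X^2\le CQ(w)+C'\|Sw\|^2, \tag{13}
$$

and the last term is compact on $X$.

The operator $-\partial_x^2-2S^2$ has a single negative eigenvalue, with eigenfunction $S$. Its zero-energy solutions are $T$ and $xT-1$. Also $g=0$ for $w=2kTS+iS$. It follows from (12) that *$Q$ has exactly one negative direction, and $\ker Q=\operatorname{span}(U',iU)$.*

Suppose $w\in X$ and $\mathcal Aw\in\ker Q$. Then $\mathcal Aw=\omega U'$ for some real $\omega$, because $iU\notin H^{-2}$. The pair $(h,r)$ then solves

$$
h_1'=\omega S^2-2\zeta h_2+4\sigma kr,\qquad h_2'=2\zeta h_1+4\sigma Tr,\qquad r'=Th_2+kh_1 . \tag{14}
$$

It lies in $L^2$, since $h\in H^{-1}$ and $r\in L^2$ imply $h'\in H^{-1}$.

In case (i) we solve (14) by means of the real-linear equation

$$
\psi'=i\zeta\psi+\nu U\bar\psi . \tag{15}
$$

Its real and imaginary parts obey $\psi_j''=[\beta^2-\nu(\nu\mp1)S^2]\psi_j$, with the upper sign for $j=1$. They are therefore Legendre functions of $T$. Let $\psi_+$ be a nonzero solution decaying at $+\infty$. Then $\psi_-(x)=\overline{\psi_+(-x)}$ is also a solution, and $W=\operatorname{Im}(\bar\psi_-\psi_+)$ is constant.

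The bound states of these two Pöschl–Teller potentials, substituted in (15), show that $W$ can vanish only if

$$
\zeta=-\nu k\qquad\text{or}\qquad \nu-\beta\in\{1,2,\dots\}. \tag{16}
$$

We call such parameters *exceptional*.

Suppose $W\neq0$ and write $\psi_-=|\psi_-|e^{i\theta/2}$, $z=Ue^{-i\theta}$. Equation (15) says that $\theta'=2\zeta+2\nu z_2$ and $(\log|\psi_-|)'=\nu z_1$. Since $\psi_-$ behaves like $e^{\beta x}$ at both ends, $z\to z_*$ exponentially. Hence $U$ has the form (5) with some $f_U$, and $\nabla\mathcal H(f_U)=0$ by (7).

For any two solutions of (15), the pair $\big(i\psi\tilde\psi,\ \operatorname{Re}(\bar\psi\tilde\psi)/2\nu\big)$ solves (14) with $\omega=0$. Therefore

$$
\hat h=i\psi_-\psi_++\frac{\nu W}{\beta}U,\qquad \hat r=\frac{\operatorname{Re}(\bar\psi_-\psi_+)}{2\nu}-\frac{\zeta W}{2\nu\beta} \tag{17}
$$

solves (14) with $\hat\omega=\nu W/\beta$. The component $\hat h_1$ is odd, while $\hat h_2$ and $\hat r$ are even.

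For $W\ne0$, the argument used for $\psi_-$ shows that $U\bar\psi_+/\psi_+\to-\bar z_*$. Hence $\bar\psi_-\psi_+\to i\nu Wz_*/\beta$ at both ends, and (17) decays exponentially. For $W=0$ the decay is evident. When $W\ne0$, the three products of $\psi_\pm$ span the homogeneous solutions, and no nonzero combination is in $L^2$. All $L^2$ solutions of (14) are then multiples of (17).

Define the exponentially decaying even functions

$$
m=\cosh^2x\int_x^\infty S^2\hat h_1,\qquad B=\hat h_2+2km,\qquad R=\hat r+km .
$$

They satisfy $-m'+2Tm=\hat h_1$ and $R'=TB$. Put $\hat w_2=R-T\int_0^x(B+R)$. Then $T\hat w_2'-S^2\hat w_2=-R$, and differentiation gives $-\hat w_2''-2S^2\hat w_2=B$. Determine $\hat w_1$ from $g=m$. By (12), $\hat w\in X$ solves $\mathcal L\hat w=\hat h$, and so $\mathcal A\hat w=\hat\omega U'$. An integration by parts gives

$$
Q(\hat w)=\int(m^2+B\hat w_2)\,dx=\int(m^2+R^2+2BR)\,dx=:K . \tag{18}
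$$

The sign of $K$ depends only on $(\sigma,k,\zeta)$.

Assume now that the parameters are not exceptional, and let $\Lambda=\mathcal H''(f_U)$. At $u=U$, formula (6) defines an isomorphism $H^1\to X/\mathbb R\,iU$. Indeed, the preimage of $\tilde w+i\vartheta U$ is $\eta=e^{-i\theta}\tilde w-i\tilde\chi z$, where

$$\mathcal D\tilde\chi=2\nu\operatorname{Im}(e^{-i\theta}\tilde w)-\vartheta' .$$

Injectivity also follows from that of $\mathcal D$. Differentiating (7) gives

$$\Lambda\eta=e^{-i\theta}\mathcal Lw-2i\nu r,\qquad \int\langle\Lambda\eta,\eta\rangle=Q(w).$$

Thus $\Lambda$ is Fredholm, has one negative direction, and has kernel $\mathbb Rf_U'$.

The implicit function theorem now solves

$$\nabla\mathcal H_c(f)=\lambda_0 f_U',\qquad \int\langle f-f_U,f_U'\rangle=0$$

for $(f,\lambda_0)$ near $(f_U,0)$ and all small $c$. Pairing with $f'$ shows that $\lambda_0=0$. *This gives solitary waves $U_c$ of every small speed $c$, on the same background, with $U_0=U$.*

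Let $\hat\eta$ correspond to $\hat w$. By (8), the function $E=\Lambda\hat\eta-\hat\omega f_U$ satisfies $E'+2i\nu E_2z=0$. The imaginary part reads $\mathcal DE_2=0$, so $E=0$. Therefore $\Lambda\hat\eta=\hat\omega f_U$.

If $K<0$, then $\hat\eta$ is a negative vector of $\Lambda$, and its $\Lambda$-orthogonal complement is $f_U^\perp$. Hence $\Lambda$ is coercive on $\{f_U,f_U'\}^\perp$. Choosing a translation that gives orthogonality to $f_U'$ and expanding, as in [21], we obtain near the orbit

$$
\mathcal H(f)-\mathcal H(f_U)+C\big(P(f)-P(f_U)\big)^2\ge C^{-1}\inf_a\|f(\cdot+a)-f_U\|_{H^1}^2 .
$$

The left side is conserved. By the properties of $\mathcal M$, *$U$ is orbitally stable when $K<0$.* Coercivity persists for $\mathcal H_c$ at small $c$, so $U_c$ is then stable too.

**(ii).** Let $\Delta\le0$ and $\sigma\notin\{1,4,9,\dots\}$. We show that (14) has no nonzero $L^2$ solution.

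The coefficient matrix of (14) converges exponentially at $+\infty$. Its limit has eigenvalues $0,\pm2\sqrt\Delta$, all on the imaginary axis. Every nonzero homogeneous solution is therefore asymptotic to a nonzero solution of the limit system, and is not in $L^2(0,\infty)$. So for given $\omega$ there is at most one solution in $L^2(0,\infty)$. It is

$$
\begin{gathered}
h_1=T\sum_{j\ge1}a_jS^{2j},\qquad h_2=\sum_{j\ge1}\frac{\sigma k-j\zeta}{j^2-\sigma}a_jS^{2j},\qquad r=\sum_{j\ge1}\frac{\zeta-jk}{2(j^2-\sigma)}a_jS^{2j},\\
a_j=-\omega\,4^{-j}\binom{2j}{j}\prod_{l=1}^j\frac{l^2-\sigma}{l^2-\Delta}.
\end{gathered}
$$

Indeed, the series converge for $x>0$. They satisfy the last two equations of (14) term by term, and the first reduces to

$$2j(j^2-\Delta)a_j=(2j-1)(j^2-\sigma)a_{j-1},\qquad a_0=-\omega .$$

Since $\sum_{j\ge0}4^{-j}\binom{2j}jS^{2j}=1/T$ for $x>0$, we find

$$
h_1(0+)=-\omega\prod_{l=1}^\infty\frac{l^2-\sigma}{l^2-\Delta}. \tag{19}
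$$

The product converges and is nonzero. But (14) is invariant under $(h_1,h_2,r)(x)\mapsto(-h_1,h_2,r)(-x)$. By uniqueness, an $L^2(\mathbb R)$ solution has odd $h_1$. Hence $\omega=0$, and the solution vanishes.

In particular $\mathcal Aw=U'$ has no solution in $X$. So there is no family $U_c$ through $U$ that is differentiable at $c=0$ with derivative in $X$.

We can now prove instability in case (ii), and in the non-exceptional case (i) with $K>0$. In both situations we have shown:

$$
w\in X\setminus\ker Q,\quad \mathcal Aw\in\ker Q\quad\Longrightarrow\quad Q(w)>0. \tag{20}
$$

In case (ii) there is no such $w$ at all. The next step follows the idea of the index theory in [22].

The linear flow on $H^\infty$ conserves $Q$, because $\int\langle h,\mathcal Aw\rangle=-4\sigma\int rr'=0$. By (13) and compactness, there are finitely many functionals $\ell_j$, given by test functions, such that

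$$\|w\|_X^2\le CQ(w)+C\sum\ell_j(w)^2 .$$

Also $|\ell_j(\mathcal Aw)|\le C\|w\|_X$. By Gronwall's inequality the flow extends to a strongly continuous group on $X$. It preserves $Q$ and fixes $\ker Q$ pointwise.

The complexification of $X/\ker Q$ is a Pontryagin space with one negative square. Naimark's theorem [23] states that commuting unitary operators on such a space have a common eigenvector $w\ne0$ with $Q(w,\bar w)\le0$. Here $Q$ is extended bilinearly. For our group the eigenvalues are $e^{\lambda t}$, by continuity.

If $\lambda$ were not real, invariance would give $Q(w,w)=0$. Then $w$ and $\bar w$ would span a two-dimensional nonpositive subspace, which is impossible. So $\lambda$ is real, and $w$ may be taken real. By (20), $\lambda\ne0$.

Adding a kernel element and using time reversal, we obtain $w_\pm\in X$ with

$$\mathcal Aw_\pm=\pm\lambda w_\pm,\qquad\lambda>0 .$$

These equations give $w_\pm\in H^{-2}$, and then $w_\pm\in H^\infty$.

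The vectors $w_\pm$ are $Q$-null and cannot be $Q$-orthogonal. On their $Q$-orthogonal complement, $Q$ is therefore coercive modulo its kernel. This bounds the flow on $X/\ker Q$ by $Ce^{\lambda t}$ for $t\ge0$. Since $\mathcal A$ vanishes on $\ker Q$, integrating $\ell_j(\mathcal Aw)$ gives the same bound on $X$.

Linearizing (3) also gives $\frac d{dt}\|w\|\le C\|w\|_X$, so the bound holds on $H^1$. Finally, $\|w\|_{H^1}+\|\mathcal A^jw\|_{H^1}$ is equivalent to the $H^{3j+1}$ norm. Thus

$$
\|e^{t\mathcal A}\|_{H^{3j+1}\to H^{3j+1}}\le C_je^{\lambda t},\qquad t\ge0. \tag{21}
$$

We pass to the nonlinear equation by Grenier's method [24]. Put $u_a=U+\sum_{j=1}^J\varepsilon^jw^{(j)}$ with $w^{(1)}=e^{\lambda t}w_+$. For $j\geq2$, let $w^{(j)}$ solve the equation of order $\varepsilon^j$ with zero data. By (21) and induction, $w^{(j)}=O(e^{j\lambda t})$ in every Sobolev norm. The residual is $O((\varepsilon e^{\lambda t})^{J+1})$ while $\varepsilon e^{\lambda t}\le1$.

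Let $u$ be the solution with $u(0)=U+\varepsilon w_+$. As long as $\|u_a-U\|_{H^3}\le1$ and $\|u-u_a\|_{H^2}\le1$, the energy estimate for (3) gives

$$
\frac d{dt}\|u-u_a\|_{H^2}\le C_0\|u-u_a\|_{H^2}+C_J(\varepsilon e^{\lambda t})^{J+1},
$$

with $C_0$ independent of $J$. Choose $J$ with $(J+1)\lambda>C_0$, and then a small $\delta>0$ independent of $\varepsilon$. The solution exists until $\varepsilon e^{\lambda t}=\delta$. At that time $u=U+\delta w_++O(\delta^2)$ in $H^2$.

The functions $e^{i\gamma}U'(\cdot+a)$ form a closed embedded surface in $L^2$. Its tangent plane at $U'$ is $\operatorname{span}(U'',iU')$. This plane does not contain $w_+'$, since $w_+\in L^2$, $w_+\notin\mathbb RU'$, and $iU$ has different limits at $\pm\infty$. Hence $u'$ is at distance at least $\delta/C$ from the surface, however small $\varepsilon$ is. *The soliton is orbitally unstable.*

It remains to examine the sign of $K$. With a locally analytic normalization of $\psi_+$, the Jost asymptotics for (15) are locally uniform in the parameters, including nearby complex values. Hence $K$ is real analytic on the connected region $\Delta>0$, exceptional points included.

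On the surface $\zeta=-\nu k$ we may take $\psi_+=-iS^\nu$. Then $\hat h=iS^{2\nu}$, $\hat r=-S^{2\nu}/2\nu$ and $m=0$, so

$$
K=\frac{1-4\nu}{4\nu^2}\int\operatorname{sech}^{4\nu}x\,dx . \tag{22}
$$

Thus $K$ takes both signs, and its zero set has measure zero.

Now fix the coefficients and the carrier wave number $p$, and let $F_0\to\infty$. By (2), $b\to\infty$ and $(k,\zeta)\to(0,0)$, which is a point of that surface. If $\sigma>0$, then $\beta\to\nu$ and $b(\zeta+\nu k)$ is constant. So the parameters are eventually non-exceptional, unless $\zeta=-\nu k$ for all $F_0$. For $\nu\ne1/4$, the sign of $K$ is eventually that of $1-4\nu$.

We have proved the following.

**Theorem.** *Let $\alpha_2\ne0$ and $\alpha_3(\alpha_1+2\alpha_2)<0$. Use the notation (2), and let $\Delta=\sigma\rho-\zeta^2$.*

1. *If $\Delta>0$, the background carries a solitary wave of velocity $v-\alpha_3b^2c$ for almost every $c\in(0,c_*)$, with $c_*$ given by (10). It also carries a continuum of distinct orbitally stable sets of solitary waves $\Sigma_\tau$, $0<\tau<c_*$.*
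2. *If $\Delta>0$ and (16) fails, the gray soliton extends to a family $U_c$ with the velocity as a third free parameter. If the integral $K$ in (18) is negative, $U$ and the nearby $U_c$ are orbitally stable. If $K>0$, then $U$ is orbitally unstable.*
3. *If $\Delta\le0$ and $\sigma\notin\{1,4,9,\dots\}$, the gray soliton is orbitally unstable. In particular, this holds for every gray soliton of [1] when $\sigma\le0$.*
4. *Fix the coefficients and $p$, with $\sigma>0$ and $\zeta\ne-\sqrt\sigma\,k$. For all large $F_0$ the gray soliton is orbitally stable if $\sigma>1/16$, and orbitally unstable if $\sigma<1/16$.*

In terms of the coefficients, $\sigma>1/16$ means $\alpha_1/\alpha_2>6/5$ or $\alpha_1/\alpha_2<-2$. The magnetic case $\alpha_1=\alpha_2$ has $\sigma=0$, so all its gray solitons are unstable. The proof does not estimate the growth rate, and the instability need not be visible over a short propagation time.

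Stability of $U$ is left undecided on a null set of $(\sigma,k,\zeta)$: the exceptional set (16), the zeros of $K$, and the resonant case with $\sqrt\sigma$ a positive integer. The waves in item 1 are not given in closed form, and we do not claim that they have a single dip. The periodic gray soliton chains of [1] are not treated here.
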